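\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{\textbf{Repeat-Free Codes for All Window Lengths}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary word of length $n$ is $k$-repeat free if its length-$k$ substrings are distinct. Elishco, Gabrys, Yaakobi, and M\'edard proved that these words have capacity $1$ when $k=a\log_q n$ with $a>1$. We determine their redundancy, to first order, for every $k$ for which they exist. When $n=o(q^k)$ it is asymptotic to $\frac{q-1}{2q}(n-k+1)^2/q^k$ nats, up to a vanishing additive term. When $n/q^k$ tends to a positive constant, the capacity exists and is given by a limit formula with an explicit error bound. In particular, the capacity is $1$ if and only if $k-\log_q n\to\infty$. We also give deterministic polynomial-time encoders. They approach the capacity for all $k$, and have asymptotically optimal redundancy for $k\ge\log_q n+\log_q\log_q n+\omega(1)$.
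\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} De-Bruijn sequence contains each $k$-tuple once, while a $k$-repeat free sequence is only required not to contain any $k$-tuple twice. The weaker condition already suffices for reconstructing a sequence from its substrings of length $k+1$ \cite{Ukk}, which makes it useful in DNA storage \cite{GM,EGYM}. Shorter windows allow shorter reads, so one would like to know the cost of the constraint for every $k$, down to the De-Bruijn value $k\approx\log n$. Throughout, $q\ge 2$ is the alphabet size and $\log=\log_q$.

Elishco, Gabrys, Yaakobi, and M\'edard \cite{EGYM} used the Lov\'asz local lemma to show that the capacity is $1$ for $k=a\log n$, $a>1$. Yehezkeally and Polyanskii \cite{YP}, also by the local lemma, obtained redundancy $O(n^2/q^k)$ for $k\ge\log n+\log\log n+O(1)$. This is the limit of that method, since each repeat depends on about $kn$ others. Sharp estimates are known at the two ends of the range. Near $k=2\log n$ they follow from Poisson approximation \cite{ZM,AMRW} (see \cite{Mau} for cyclic words), and for $n=q^k+k-1$ from the enumeration of De-Bruijn sequences \cite{Fre}.

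On the algorithmic side, \cite{EGYM} built on \cite{GM} to obtain a binary rate-$1$ encoder for $k=\log n+10\log\log n+10$, and gave an encoder with two redundancy bits for $k=2\log n+2$. Yehezkeally, Bar-Lev, Marcovich, and Yaakobi \cite{YBMY} reached $k=\log n+3\log\log n+O(1)$. For $k=a\log n$ with $1<a<2$, their redundancy is $O(n^{1-(a-1)/3})$. Bar-Lev, Kobovich, Leitersdorf, and Yaakobi \cite{BKLY} gave a one-symbol encoder for $k\approx 2\log n$ that is efficient on average.

In this paper we find the redundancy in the entire range. With $\alpha=(n-k+1)/q^k\in(0,1]$, we show that it equals
\[(1+o(1))\,q^kF(\alpha)+o(1)\quad\text{nats},\]
where $F$ is a convex function, computable to any precision, with $F(\alpha)\sim\frac{q-1}{2q}\alpha^2$ as $\alpha\to0$. For $k=a\log n$, $1<a<2$, this is $(1+o(1))\frac{q-1}{2q}n^{2-a}$, and our first encoder attains it, including the constant. Our second encoder approaches the capacity for every $k$. To our knowledge, neither the capacity nor an encoder approaching it was known for $k=\log n+O(1)$, apart from the De-Bruijn endpoint. Two things are not achieved here. We have no closed form for $F$, and when $k-\log n$ is unbounded but at most $\log\log n+O(1)$, our encoders are optimal in rate but are not shown to be optimal in redundancy.

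The paper proceeds as follows. Section~\ref{sec:pre} fixes notation. Section~\ref{sec:cap} states the main results and proves the upper bounds on the number of sequences. Section~\ref{sec:alg1} gives the first encoder. Section~\ref{sec:join} proves a cycle-joining lemma, which is used for the second encoder in Section~\ref{sec:alg2} and for the remaining range in Section~\ref{sec:mid}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:pre}
Fix $\Sigma=\mathbb{Z}_q$; implicit constants may depend on $q$. We write $x_{[i,j]}=x_i\cdots x_j$, and $\bar x$ for the reversal of $x$. Let $\cW_k(n)$ be the set of $k$-repeat free words in $\Sigma^n$, and put
\[Q=q^k,\qquad N=n-k+1,\qquad \alpha=N/Q,\qquad \kappa=\frac{q-1}{2q}.\]
We always assume $1\le N\le Q$, since no such words exist for $N>Q$. Hence $n\to\infty$ forces $k\to\infty$.

\begin{definition}
The \textbf{redundancy} of the constraint is $\rho_k(N)=\ln\big(q^n/|\cW_k(n)|\big)$. An \textbf{encoder} is an injection of $M$ messages into $\cW_k(n)$, and its redundancy is $\ln(q^n/M)$. It is \textbf{efficient} if encoding and decoding are deterministic and take time polynomial in $n$ on every input.
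\end{definition}

Prefixes of repeat-free words are repeat free, so $\rho_k(N)$ is nondecreasing in $N$.

The \emph{De-Bruijn graph} has vertex set $\Sigma^{k-1}$, and each $k$-tuple is an edge from its prefix to its suffix. It is strongly connected, and all in- and out-degrees are $q$. The words of $\cW_k(n)$ are its \emph{trails} (walks with distinct edges) of length $N$. A \emph{cycle} is a closed trail with no distinguished starting point. A \emph{cycle system} is a set of edge-disjoint cycles, and its \emph{size} is its number of edges. Two consecutive edges of a trail or a cycle spell a $(k+1)$-tuple, called a \emph{transition}. A cycle system is determined by its transitions, and a trail by its transitions and its first edge.

A cycle of length $i$ spells a word of period $i$, and its $i$ starting points give distinct words. So there are at most $q^i/i$ cycles of length $i$. Separating the cycles of length at most $k/2$ from the others, we see that
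\begin{equation}\label{eq:few}
\text{every cycle system has at most } 2\sqrt Q+2Q/k=O(Q/k)\text{ cycles.}
\end{equation}

\section{Capacity of $k$-Repeat Free Systems}\label{sec:cap}
The capacity is expressed through the following finite counting problem, which does not involve $n$ or $k$.

\begin{definition}
A subset of $\Sigma^{2L}$ is a \textbf{routing} if no two of its words agree in $L$ consecutive coordinates. For $0\le m\le q^L$, let $b_L(m)$ be the number of routings of size $m$. Define $f_L$ on $[0,1]$ by
\[f_L(m/q^L)=\frac{\ln b_L(m)}{Lq^L}\]
and linear interpolation.
\end{definition}

Routings are the systems of disjoint paths in a butterfly network of depth $L$. Every subset of $\{aa:a\in\Sigma^L\}$ is a routing, so $b_L(m)>0$.

\begin{example}
For $q=2$, the values of $b_1$ are $1,4,2$ and those of $b_2$ are $1,16,64,64,16$.
\end{example}

\begin{theorem}\label{th:main}
The functions $f_L$ converge to a continuous concave function $f$, and $|f-f_L|\le 3/L$. The function $F(\alpha)=\alpha\ln q-f(\alpha)$ is positive on $(0,1]$ and satisfies $F(\alpha)\sim\kappa\alpha^2$ as $\alpha\to0$. As $n\to\infty$, uniformly in $k$,
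\[\rho_k(N)=(1+o(1))\,Q\,F(\alpha)+o(1).\]
Moreover,
\begin{equation}\label{eq:g}
F(\alpha)\le g(\alpha):=(1-\alpha)\ln(1-\alpha)-(q-\alpha)\ln(1-\alpha/q).
\end{equation}
\end{theorem}

Since $F(\alpha)=\Theta(\alpha^2)$ on $[0,1]$, we obtain the exact threshold for capacity $1$.

\begin{corollary}
Along any sequence of pairs $(n,k)$ with $n\to\infty$, the rate $\frac1n\log|\cW_k(n)|$ tends to $1$ if and only if $k-\log n\to\infty$. If $n/q^k\to\alpha>0$, it tends to $f(\alpha)/(\alpha\ln q)<1$.
\end{corollary}

For example, by \eqref{eq:g} the binary capacity at $k=\log n+1$ exceeds $0.75$, whereas De-Bruijn sequences have rate $1/2$.

\begin{theorem}\label{th:enc}
(i) If $n\to\infty$ and $k\alpha\to0$, in particular if $k-\log n-\log\log n\to\infty$, there is an efficient encoder with redundancy $(1+o(1))\rho_k(N)+o(1)$.

(ii) For every $\eps>0$ there is an efficient encoder that, for all large $n$ and all $k$, has redundancy at most $\rho_k(N)+\eps n$.
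\end{theorem}

Thus a single redundancy symbol suffices if $\limsup\kappa N^2/Q<\ln q$, and is impossible if $\liminf\kappa N^2/Q>\ln q$. In the binary case it suffices for $k\ge2\log n-1$ and large $n$.

Both theorems are proved in Section~\ref{sec:mid}. Here we prove two upper bounds on $|\cW_k(n)|$. The idea of the first is that a random word has many repeats of a shorter length $j$, and each of them has a chance to grow to length $k$.

\begin{proposition}\label{pr:upsparse}
For every $0<\eps<1/6$ there is $\alpha_0>0$ such that, as $N\to\infty$ and uniformly for $\alpha\le\alpha_0$,
\[\rho_k(N)\ge(1-6\eps)\kappa\alpha N-o(1).\]
\end{proposition}
\begin{IEEEproof}
Let $j$ be least with $q^j\ge N/\eps$, and put $\beta=N/q^j\in(\eps/q,\eps]$. Take $\alpha_0<\eps/q$. Then $r=k-j\ge1$ and $q^{-r}=\alpha/\beta$. Let $x\in\Sigma^n$ be uniform. For $j\le t\le j+N-1$, \emph{window $t$} is $x_{[t-j+1,t]}$; note that $t<n$. Call $t$ \emph{old} if window $t$ equals an earlier window. Let $R$ be the number of old $t$, and let $m=\lceil(1-5\eps)\beta N/2\rceil$. Below, $\sigma>0$ is a sufficiently small constant depending only on $\eps$ and $q$, and $N$ is large.

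We first show that $\Pr(R<m)\le e^{-\sigma N}$. Fix $\ell$ with $\ell q^{-\ell}\le\eps^2/q$, so that $\ell q^{-\ell}\le\eps\beta$. Let $d_t$ be the number of distinct words among the windows $s\le t-\ell$ that share their first $j-\ell$ letters with window $t$. Let $I_t$ indicate that window $t$ is one of these words. Then $d_t$ is determined by $x_{[1,t-\ell]}$, and $\E[I_t\mid x_{[1,t-\ell]}]=d_tq^{-\ell}$. Apply the Azuma--Hoeffding inequality to each residue class of $t$ modulo $\ell$. Except with probability $e^{-\sigma N}$,
\begin{equation}\label{eq:azuma}
R\ge\sum_tI_t\ge q^{-\ell}\sum_td_t-\eps\beta N.
\end{equation}
For $u\in\Sigma^{j-\ell}$, let $D_u$ be the number of distinct windows with prefix $u$, so $\sum_uD_u=N-R$. When the $i$th of them first appears, $d_t\ge i-\ell$. By the Cauchy--Schwarz inequality,
\[\sum_td_t\ge\sum_u\Big(\frac{D_u^2}2-\ell D_u\Big)\ge\frac{(N-R)^2}{2q^{j-\ell}}-\ell N.\]
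If $R>\beta N/2$, then $R\ge m$. Otherwise $(N-R)^2\ge(1-\eps)N^2$, and \eqref{eq:azuma} gives $R\ge(1-\eps)\beta N/2-2\eps\beta N$. So again $R\ge m$.

Next, at each old $t$ we run a \emph{trial}. We choose $s(t)<t$ such that windows $s(t)$ and $t$ are equal, and the trial succeeds if $x_{t+1}=x_{s(t)+1}$. If a trial succeeded at $t-1$, then $t$ is old and we take $s(t)=s(t-1)+1$. Otherwise we take the least possible $s(t)$. Given the past, each trial succeeds with probability $1/q$. After padding with independent trials, the outcomes therefore form an infinite i.i.d.\ sequence.

A run of $r$ successes among the first $R$ trials produces a repeat of length $j+r=k$. By Hoeffding's inequality, the first $m$ trials contain at least $m'=\lceil(1-\eps)\frac{q-1}qm\rceil$ failures, except with probability $e^{-\sigma N}$. The numbers of successes between successive failures are independent, and each is at least $r$ with probability $q^{-r}$. Hence
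\[\Pr(x\in\cW_k(n))\le(1-q^{-r})^{m'}+2e^{-\sigma N}\le e^{-(1-6\eps)\kappa\alpha N}+2e^{-\sigma N}.\]
If also $\alpha_0\le\sigma$, taking logarithms proves the claim with error at most $2e^{-\sigma N/2}$.
\end{IEEEproof}

The second bound needs concavity. We use the theorem of Heilmann and Lieb \cite{HL}: in a finite graph with nonnegative edge weights, the polynomial whose coefficient of $s^i$ is the total weight of the $i$-edge matchings has only real zeros.

\begin{lemma}\label{lem:concave}
The function $f_L$ is concave, $f_L(0)=0$, and its slopes are at most $2\ln q$.
\end{lemma}
\begin{IEEEproof}
For $u\in\Sigma^L$, take nodes $(i,u)^+$ for $0\le i<L$ and $(i,u)^-$ for $0<i\le L$. Call a node inner if $0<i<L$. Join $(i,u)^-$ to $(i,u)^+$ for $0<i<L$. Join $(i,u)^+$ to $(i+1,v)^-$ whenever $u_{[2,L]}=v_{[1,L-1]}$. Matchings that cover all inner nodes correspond to systems of disjoint paths from level $0$ to level $L$, that is, to routings. A routing of size $m$ gives a matching with $(L-1)q^L+m$ edges.

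Give an edge with $h$ inner endpoints the weight $t^h$, divide the matching polynomial by $t^{2(L-1)q^L}$, and let $t\to\infty$. The limit is $s^{(L-1)q^L}\sum_mb_L(m)s^m$, which thus has only real zeros. By Newton's inequalities $b_L$ is log-concave. Finally, $b_L(0)=1$ and $b_L(1)=q^{2L}$, so the first slope is $2\ln q$.
\end{IEEEproof}

We also use Shearer's inequality \cite{CGFS}: if each of some random variables belongs to at least $L$ groups, their joint entropy is at most $1/L$ times the sum of the entropies of the groups.

\begin{proposition}\label{pr:updense}
For fixed $L$, $\ \ln|\cW_k(n)|\le Q\big(f_L(\alpha)+1/L\big)+O_L(k)$.
\end{proposition}
\begin{IEEEproof}
We may assume $k,N>L$. Let $X$ be uniform in $\cW_k(n)$, and let $Z$ consist of its first and last $k+L$ letters. For $v\in\Sigma^{k+1}$, let $\xi_v$ indicate that $v$ occurs in $X$. Together, $Z$ and the $\xi_v$ determine $X$. For $w\in\Sigma^{k-L}$, put
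\[P_w=\{ab:\ a,b\in\Sigma^L,\ awb\text{ occurs in }X\}.\]
Since $X$ is repeat free, $P_w$ is a routing. Also $\sum_w|P_w|=N-L$.

Let the group of $w$ consist of the $\xi_v$ with $v=a'wb'$, where $a'$ and $b'$ are nonempty. An occurrence of such a $v$ either extends to an occurrence of some $awb$ or lies within $Z$. So the group is determined by $P_w$ and $Z$. Each $\xi_v$ lies in $L$ different groups, unless $v$ contains the same $(k-L)$-tuple twice. There are at most $L^2q^{L+1}$ such exceptional $v$. Shearer's inequality, conditioned on $Z$, gives
\[\ent(X)\le O_L(k)+\frac1L\sum_w\ent(P_w)\le O_L(k)+\frac1L\sum_w\Big(\ln(q^L+1)+\E\ln b_L(|P_w|)\Big).\]
By Lemma~\ref{lem:concave} and Jensen's inequality, the last expression is at most $O_L(k)+Q/L+Qf_L((N-L)/Q)$. As $f_L$ is piecewise linear, the claim follows.
\end{IEEEproof}

\section{Algorithm For $k=\log n+\log\log n+\omega(1)$}\label{sec:alg1}
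The first encoder writes the word in segments. Each segment must avoid repeats, and must not end in a suffix that is likely to start one. We enforce both requirements by combining enumerative coding \cite{Cov} with the method of conditional expectations \cite{AS}. As in Poisson approximation \cite{AMRW}, only the leftmost pair in a run of repeats is counted.

For $k\le s<t\le n$, let $E_{s,t}$ be the event that $x_{[s-k+1,s]}=x_{[t-k+1,t]}$, and that either $s=k$ or $x_{s-k}\ne x_{t-k}$. Let $Y_t$ be the number of $s$ for which $E_{s,t}$ holds, with $Y_t=0$ for $t\le k$ and $t>n$. Sliding a repeat to the left shows that $x_{[1,p]}$ is repeat free if and only if $Y_t=0$ for all $t\le p$.

Expectations refer to a uniform $x\in\Sigma^n$. The event $E_{s,t}$ imposes one condition on each of $k$ or $k+1$ consecutive letters, comparing it with an earlier letter. Its probability given any prefix is therefore computable exactly in polynomial time. For the same reason, if $k<t\le n$ and $p<t-k$, then
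\begin{equation}\label{eq:yt}
\E[Y_t\mid x_{[1,p]}]=y_t:=\frac{1+2\kappa(t-k-1)}Q\le\alpha .
\end{equation}
Put $y_t=0$ for all other $t$.

Assume that $k\alpha$ is small, and let $\delta$ be the least number of the form $2^{-i}$ with $\delta^4\ge k\alpha$. Let $T=\lceil\delta/\alpha\rceil\ge k$. The segments are the intervals $(p,p']$ with $p=0,T,2T,\dots$ and $p'=\min(p+T,n)$. Define
\[h_p=\sum_{p<t\le p+k}\E[Y_t\mid x_{[1,p]}],\qquad Y=\sum_{p<t\le p'}Y_t+\frac{h_{p'}}{\delta^2},\qquad\theta_p=2\delta^2+\sum_{p<t\le p'}y_t .\]
The penalty $Y$ of the segment $(p,p']$ is a function of $x_{[1,p']}$, and $\theta_p=O(\delta)$. For a prefix $u$ with $p\le|u|\le p'$, put
\[\Phi(u)=q^{p'-|u|}\big(1-\E[Y\mid u]\big),\qquad\phi(u)=\max\{0,\lceil\Phi(u)\rceil\}.\]
The message contains one integer $0\le i_p<M_p:=\lceil q^{p'-p}(1-\theta_p)\rceil$ for each segment.

\begin{algorithm}[ht]
\caption{Segment Encoder}\label{alg:1}
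\begin{algorithmic}[1]
\State Let $u$ be the empty word
\For{each segment $(p,p']$, from left to right}
\State Set $i=i_p$
\While{$|u|<p'$}
\State Let $a$ be the least letter with $i<\sum_{b\le a}\phi(ub)$
\State Subtract $\sum_{b<a}\phi(ub)$ from $i$, and append $a$ to $u$
\EndWhile
\EndFor
\State Return $u$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{pr:encsparse}
If $k\alpha\to0$, Algorithm~\ref{alg:1} is an efficient encoder with redundancy at most $(1+o(1))\kappa\alpha N+o(1)$.
\end{proposition}
\begin{IEEEproof}
We show by induction that at the start of each segment $u$ is repeat free and $h_p<\delta^2$. This holds for $p=0$. If it holds for $p$, then \eqref{eq:yt} gives
\[\E[Y\mid u]\le h_p+\sum_{p<t\le p'}y_t+\frac{k\alpha}{\delta^2}\le\theta_p .\]
Here we used that either $p'\ge p+k$, or $p'=n$ and $h_{p'}=0$. Hence $i_p<\phi(u)$.

Since $\Phi(u)=\sum_a\Phi(ua)$, we have $\phi(u)\le\sum_a\phi(ua)$. So Step~5 always finds a letter, and Step~6 preserves $0\le i<\phi(u)$. When $|u|=p'$ we have $\Phi(u)=1-Y\le1$, which forces $i=0$ and $Y<1$. The inequality $Y<1$ gives the induction step. Because $i$ ends at $0$, the decoder recovers $i_p$ by adding the amounts subtracted in Step~6. All these quantities are computable in polynomial time.

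The redundancy is at most $-\sum_p\ln(1-\theta_p)\le(1+O(\delta))\sum_p\theta_p$. Finally, $\sum_ty_t\le\kappa\alpha N+\alpha$, and there are at most $(N+k)\alpha/\delta+1$ segments. Thus $\sum_p\theta_p\le\kappa\alpha N+2\delta\alpha N+O(\delta^2)$.
\end{IEEEproof}

\section{Joining Cycles}\label{sec:join}
The classical cycle-joining method \cite{Fre} merges two cycles that share a vertex. We need to merge cycles that may be vertex-disjoint, without changing their total length. This can always be done at a longest common substring.

\begin{lemma}\label{lem:join}
A cycle system with $c\ge1$ cycles can be turned, in time polynomial in $Q$, into a single cycle of the same size by replacing at most $2c\log(eqQ/c)$ transitions.
\end{lemma}
\begin{IEEEproof}
View the system as a set of positions with a successor permutation $\pi$ and a letter at each position. From any position we can read words of any length by following $\pi$. The $k$-tuples read from different positions are distinct.

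Suppose $c\ge2$. Let $w$ be a longest word that can be read in two different cycles, and let $\ell=|w|<k$. By the pigeonhole principle, $q^{\ell+1}\ge c$. Choose positions $p,p'$ in different cycles from which we read $awb$ and $a'wb'$, where $a,a',b,b'$ are letters. Maximality gives $a\ne a'$ and $b\ne b'$. Moreover, $awb'$ occurs in no cycle: such a cycle would share $aw$ with the cycle of $p$ and $wb'$ with the cycle of $p'$, so it would equal both. The same holds for $a'wb$.

Obtain $\pi'$ by exchanging $\pi(p)$ and $\pi(p')$. This merges the two cycles of $\pi$. For every position $s$, the old words of length $\ell$ at $\pi(s)$ and $\pi'(s)$ agree. By induction on the length, all words of length at most $\ell+1$ are therefore unchanged. The words of length $\ell+2$ change only at $p$ and $p'$, where they become $awb'$ and $a'wb$. Each of these two words is now read from exactly one position.

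Consequently, for $i\ge\ell+1$, the word of length $i$ at $s$ is unchanged unless $p$ or $p'$ is among the first $i-\ell-1$ positions of the new path from $s$. In that case it contains $awb'$ or $a'wb$, so it is read from no other position. Taking $i=k$ shows that the $k$-tuples remain distinct. Taking $i=k+1$ shows that at most $2(k-\ell)\le2\log(qQ/c)$ transitions change. Repeating the step changes at most $2\log\big((qQ)^c/c!\big)\le2c\log(eqQ/c)$ transitions in total.
\end{IEEEproof}

\begin{example}
For $q=2$ and $k=3$, the cycles $(0)$ and $(011)$ share no vertex. Their longest common substring is $w=0$. Joining them gives the cycle $(0011)$, with edges $001,011,110,100$.
\end{example}

\begin{corollary}\label{cor:join}
For $1\le c\le Q$, the number of cycle systems of size $N\ge1$ with at most $c$ cycles is at most
\[|\cW_k(N+k-1)|\cdot\exp\big(O(c\ln^2(eQ/c))\big).\]
\end{corollary}
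\begin{IEEEproof}
Cutting cycles open shows that there are at most $|\cW_k(N+k-1)|$ cycles of length $N$. The transitions of each system differ from those of one such cycle in at most $t=4c\log(eqQ/c)$ elements of $\Sigma^{k+1}$. Since $t\ge c$, there are at most $(eqQ/c)^t$ possible differences.
\end{IEEEproof}

\section{Algorithm For $k=\log n+O(1)$}\label{sec:alg2}
This section proves a lower bound that matches Proposition~\ref{pr:updense}.

\begin{proposition}\label{pr:encdense}
For every $L$, all sufficiently large $k$, and all $N\le Q$, there is an encoder with $\ln M\ge Q\big(f_L(\alpha)-3/L\big)$. Encoding and decoding are deterministic and take time polynomial in $Q$.
\end{proposition}

We first outline the construction. Most of the De-Bruijn graph is tiled by butterflies of depth $L$, and each stores one symbol of the message as a routing. Neighboring butterflies are mirror images, so that their boundary conditions match. The paths are completed to a cycle system, joined, and extended to length $N$. These repairs damage a vanishing fraction of the butterflies, which an outer code corrects.

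For the outer code we use concatenated codes \cite{For}. For every $\eps>0$ there is $\tau>0$ such that, for all large lengths, a binary code of rate at least $1-\eps$ can be constructed, encoded, and decoded from a fraction $\tau$ of errors, all in deterministic polynomial time.

If the bound in the proposition is not positive, a prefix of a De-Bruijn sequence suffices, so assume it is positive. Put $m=\lfloor\alpha q^L\rfloor$ and $\gamma=m/q^L$; then $m\ge1$ by Lemma~\ref{lem:concave}. Fix a small $\eps>0$, depending only on $L$ and $q$, and let $J=\lceil1/\eps\rceil$ and $D=(J+2)L$. The tiling comes from the marker construction of Rokhlin towers in ergodic theory.

\begin{lemma}\label{lem:marker}
For large $k$ there is an explicit set $\cK\subseteq\Sigma^{k-D}$ with $|\cK|\ge(1-\eps)q^{k-D}/(D+1)$ such that, in any word, two occurrences of members of $\cK$ start more than $D$ positions apart.
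\end{lemma}
\begin{IEEEproof}
Fix $h$ with $(D+1)q^{-h}\le\eps/2$. Let $\cK$ consist of the words containing $0^h$ in which the number of letters before its first occurrence is a positive multiple of $D+1$. Moving the start of such a word right by $i\in\{1,\dots,D\}$ positions decreases this number by $i$. This proves the separation.

Let $\nu_p$ be the probability that the number equals $p$ in an infinite uniform word. Then $\nu_0=q^{-h}$, $\sum_p\nu_p=1$, and $\nu_p$ is nonincreasing, as one sees by deleting the first letter. As $k\to\infty$, the density of $\cK$ tends to
\[\sum_{i\ge1}\nu_{i(D+1)}\ge\frac1{D+1}\sum_{p\ge D+1}\nu_p\ge\frac{1-\eps/2}{D+1}.\]
This proves the bound on $|\cK|$.
\end{IEEEproof}

The \emph{tower} of $w\in\cK$ consists of the edges $uwv$ with $|u|+|v|=D$, and the \emph{level} of such an edge is $|v|$. By Lemma~\ref{lem:marker}, an edge lies in at most one tower, at one level. The vertices $uwv$ with $|u|+|v|=D-1$ are \emph{inner}. All edges entering such a vertex are at level $|v|$, and all edges leaving it are at level $|v|+1$.

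Let $a_j$ and $b_j$ denote words of length $L$. For $0\le j\le J+1$, a \emph{block} of stage $j$ is specified by a word
\[w'=a_{j+1}\cdots a_{J+1}\,w\,b_0\cdots b_{j-1}\in\Sigma^{k-L}.\]
It consists of the paths $a_jw'b_j$, each running from an \emph{input} edge $a_jw'$ at level $jL$ to an \emph{output} edge $w'b_j$ at level $(j+1)L$. A set of these paths is edge-disjoint exactly when the words $a_jb_j$ form a routing. Each inner vertex lies inside exactly one block. The blocks of stages $1,\dots,J$ are \emph{data blocks}, and their number is
\begin{equation}\label{eq:B}
B=|\cK|\,Jq^{D-L}\ge(1-\eps)\frac J{J+3}\cdot\frac Q{Lq^L}.
\end{equation}

For $m$-subsets $A,A'$ of $\Sigma^L$, let $\cR(A,A')$ be the set of routings whose reversed first halves form $A$ and whose second halves form $A'$. Translating all words of a routing by a fixed word, or reversing all of them, gives a routing. So $|\cR(A,A')|$ is unchanged by translating $A$, by translating $A'$, and by exchanging them. Choose $A_0,A_1$ maximizing it, and put $A_j=A_{j\bmod2}$. Then
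\begin{equation}\label{eq:K}
K:=|\cR(A_0,A_1)|\ge4^{-q^L}b_L(m).
\end{equation}

For $1\le j\le J+1$, call the edge $a_j\cdots a_{J+1}wb_0\cdots b_{j-1}$ of level $jL$ \emph{active} if
\[\bar a_j+b_{j-1}\in A_j .\]
In a data block of stage $j$, the words $b_{j-1}$ and $a_{j+1}$ are fixed. The routings that connect its active inputs to its active outputs form the set $\cR(A_j-b_{j-1},A_{j+1}-\bar a_{j+1})$. Thus every data block has exactly $K$ such routings, and they can be chosen independently in different blocks.

\begin{lemma}\label{lem:complete}
Given one such routing in each data block, we can find in polynomial time a cycle system of size at most $N$ that contains all their transitions.
\end{lemma}
\begin{IEEEproof}
We first define a flow with values in $[0,1]$. In each data block, send one unit along each chosen path. A block of stage $0$ has $m$ active outputs; send $q^{-L}$ along every path ending in one of them. Each input then carries $\gamma$, each active output carries $1$, and the other outputs carry $0$. No edge carries more than $1$, since it lies on $q^L$ paths of the block. Symmetrically, a block of stage $J+1$ has $m$ active inputs, and we send $q^{-L}$ along every path starting in one of them. Consecutive stages assign the same value to their common edges. Give every edge outside the towers the value $\gamma$.

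Flow is conserved at inner vertices, since within a block it is a sum of paths. An edge at one of the levels $1,\dots,D-1$ has two inner endpoints. So all edges at any other vertex carry $\gamma$, and flow is conserved there too. Each level of a tower has average value $\gamma$, so the sum of all values is $\gamma Q\le N$.

We now round the flow. By conservation, the fractional edges, if there are any, contain an undirected cycle (possibly a loop). Push flow around it, in a direction that does not increase the sum, until some edge becomes integral. After at most $Q$ steps we have a set of at most $N$ edges, balanced at every vertex and unchanged on the data blocks. Pair incoming with outgoing edges along the chosen paths inside data blocks, and arbitrarily elsewhere.
\end{IEEEproof}

\begin{algorithm}[ht]
\caption{Butterfly Encoder}\label{alg:2}
\begin{algorithmic}[1]
\State Encode the message with an outer code of length $B\lfloor\log_2K\rfloor$
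\State In each data block, select a routing using $\lfloor\log_2K\rfloor$ code bits
\State Complete the routings to a cycle system (Lemma~\ref{lem:complete})
\State Join its cycles into one closed trail $C$ (Lemma~\ref{lem:join})
\While{$C$ has fewer than $N$ edges}
\State Cut $C$ at a vertex with an unused outgoing edge
\State Extend $C$ along unused edges until it has length $N$ or cannot continue
\EndWhile
\State Return the word spelled by $C$, cutting it anywhere if it is closed
\end{algorithmic}
\end{algorithm}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:encdense}]
Steps 5--8 follow Hierholzer's construction of Euler tours. The vertex in Step~6 exists by strong connectivity. Since all degrees are balanced, Step~7 can get stuck only at the vertex where it began, so $C$ is closed again. The cycles added in this way are edge-disjoint, so there are $O(Q/k)$ rounds by \eqref{eq:few}. Each cut destroys one transition. The output is a trail of length $N$, hence a word of $\cW_k(n)$.

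By \eqref{eq:few} and Lemma~\ref{lem:join}, Step~4 destroys $O(Q\ln k/k)$ transitions. Each transition lies in at most one block, so all but $o(B)$ data blocks keep all their transitions. In each data block the decoder follows the transitions of the received word from the active inputs. An edge of a trail has at most one successor, so this recovers the routing of every undamaged block. For large $k$ the outer code corrects the others.

By \eqref{eq:B} and \eqref{eq:K},
\[\frac{\ln M}Q\ge(1-\eps)^2\frac J{J+3}\Big(f_L(\gamma)-\frac{\ln4}L-\frac{\ln2}{Lq^L}\Big).\]
Lemma~\ref{lem:concave} gives $f_L(\gamma)\ge f_L(\alpha)-2q^{-L}\ln q$. Also $\ln4+q^{-L}\ln2+2Lq^{-L}\ln q<2.5$ and $f_L\le2\ln q$. So the bound holds if $\eps$ is small enough. The tables of routings have size independent of $k$, and all other steps are polynomial in $Q$.
\end{IEEEproof}

\section{The Intermediate Range and the Main Theorems}\label{sec:mid}
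It remains to bound $|\cW_k(n)|$ from below when $\alpha\to0$ too slowly for Section~\ref{sec:alg1}. We count cycle systems by a permanent, using Gurvits's form of Schrijver's inequality.

\begin{lemma}[{\cite[Th.~2.2]{Gur}}]\label{lem:gur}
If $G$ is a nonnegative square matrix and $P$ is a doubly stochastic matrix of the same order, then, with $0\ln0=0$,
\[\ln\per G\ge\sum_{i,j}\Big(P_{ij}\ln\frac{G_{ij}}{P_{ij}}+(1-P_{ij})\ln(1-P_{ij})\Big).\]
\end{lemma}

Let $S$ be the $Q\times Q$ matrix with $S_{ee'}=1$ if the edge $e'$ can follow $e$, and $S_{ee'}=0$ otherwise. Let $Z(N')$ count the cycle systems of size $N'$. For $z=e^\lambda/q$ we have $\per(I+zS)=\sum_{N'}Z(N')z^{N'}$. Apply Lemma~\ref{lem:gur} with $P=(1-\beta)I+(\beta/q)S$, where $0<\beta<1$. The row of a nonconstant $k$-tuple contributes
\[-(1-\beta)\ln(1-\beta)+\beta\ln\beta+\beta\ln\frac{qz}\beta+(q-\beta)\ln\Big(1-\frac\beta q\Big)=\lambda\beta-g(\beta).\]
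For bounded $\lambda$, the remaining $q$ rows contribute $O(1)$. Therefore
\begin{equation}\label{eq:bethe}
\ln\sum_{N'=0}^QZ(N')z^{N'}\ge Q\big(\lambda\beta-g(\beta)\big)-O(1).
\end{equation}
Note that $g(\beta)=\kappa\beta^2+O(\beta^3)$.

\begin{proposition}\label{pr:mid}
If $\alpha\to0$ and $\alpha\ge k^{-2}$, then $\rho_k(N)\le(1+o(1))\kappa\alpha N$.
\end{proposition}
\begin{IEEEproof}
Fix $\eps>0$, and put $\beta=(1+\eps)\alpha$ and $\lambda=2\kappa\beta$. By \eqref{eq:bethe}, some $N'\ge1$ satisfies
\begin{equation}\label{eq:big}
Z(N')z^{N'}\ge\exp\big((1-o(1))\kappa\beta^2Q\big).
\end{equation}
We show that $N'\sim\beta Q$ and that $\rho_k(N')$ is small.

There are at most $q^i/i$ cycles of length $i$. So the number of systems of size $N'$ with exactly $c$ cycles is at most
\[\frac1{c!}\sum_{i_1+\dots+i_c=N'}\ \prod_{s=1}^c\frac{q^{i_s}}{i_s}\le q^{N'}\frac{(1+\ln Q)^c}{c!}.\]
Summing over $c$ and comparing with \eqref{eq:big} gives $\lambda N'\ge(1-o(1))\kappa\beta^2Q$. Hence $c_0=\lceil4\lambda N'/\ln Q\rceil$ satisfies $Q/k^6\le c_0\le Q$ for large $k$. For $c>c_0$ we have $(1+\ln Q)^c/c!\le Q^{-c/2}$. So the systems with more than $c_0$ cycles contribute at most $e^{\lambda N'}Q^{-c_0/2}\le1$ to the left side of \eqref{eq:big}.

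Apply Corollary~\ref{cor:join} to the other systems. Both $c_0\ln^2(eQ/c_0)=O(\lambda N'\ln^2k/k)$ and $k$ are $o(\lambda N')$, so
\begin{equation}\label{eq:rho}
\rho_k(N')\le(1+o(1))\lambda N'-(1-o(1))\kappa\beta^2Q .
\end{equation}
In particular $\rho_k(N')=o(Q)$. By monotonicity and Proposition~\ref{pr:upsparse}, this forces $N'=o(Q)$. The same proposition then gives $\rho_k(N')\ge(1-o(1))\kappa N'^2/Q$. Writing $N'=y\beta Q$, we get from \eqref{eq:rho}
\[(1-o(1))y^2\le(2+o(1))y-1+o(1),\]
so $y\to1$. Thus $N'\ge N$ eventually, and $\rho_k(N)\le\rho_k(N')\le(1+o(1))\kappa\beta^2Q$. Since $\eps$ is arbitrary, the claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
By Propositions~\ref{pr:updense} and~\ref{pr:encdense}, for each $L$ and uniformly in $N$,
\begin{equation}\label{eq:sand}
f_L(\alpha)-3/L\le Q^{-1}\ln|\cW_k(n)|\le f_L(\alpha)+1/L+o(1)\qquad(k\to\infty).
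\end{equation}
Hence $f_L-3/L\le f_{L'}+1/L'$ for all $L,L'$. So $f_L$ converges uniformly to a function $f$ with $|f-f_L|\le3/L$. The limit is continuous and concave, $f(0)=0$, and \eqref{eq:sand} gives
\begin{equation}\label{eq:dense}
\rho_k(N)=QF(\alpha)+o(Q).
\end{equation}
If $n\to\infty$ and $\alpha\to0$, then
\begin{equation}\label{eq:sparse}
\rho_k(N)=(1+o(1))\kappa\alpha^2Q+o(1).
\end{equation}
Indeed, the upper bound is Proposition~\ref{pr:encsparse} for $\alpha<k^{-2}$ and Proposition~\ref{pr:mid} otherwise. The lower bound is Proposition~\ref{pr:upsparse} if $N\to\infty$, and is trivial for bounded $N$.

Given any sequence $\alpha_i\to0$, take $N_i=\lceil\alpha_iq^{k_i}\rceil$ with $k_i$ growing fast enough. Comparing \eqref{eq:dense} with \eqref{eq:sparse} gives $F(\alpha_i)\sim\kappa\alpha_i^2$. As $F$ is convex and $F(0)=0$, it is positive on $(0,1]$. To prove the asymptotic formula, it suffices to consider sequences along which $\alpha$ converges. If the limit is positive we use \eqref{eq:dense}, and otherwise \eqref{eq:sparse}.

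Finally, \eqref{eq:few} and Corollary~\ref{cor:join} give $Z(N')\le e^{o(Q)}|\cW_k(N'+k-1)|$ for $N'\ge1$. With \eqref{eq:bethe} and \eqref{eq:dense}, this yields
\[\lambda\beta-g(\beta)\le\max_{0\le\alpha\le1}\big(\lambda\alpha-F(\alpha)\big)\]
for every real $\lambda$ and $\beta\in(0,1)$. Taking $\lambda$ to be a subgradient of $F$ at $\beta$ proves $F(\beta)\le g(\beta)$. The endpoints follow by continuity.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:enc}]
Part (i) follows from Proposition~\ref{pr:encsparse} and \eqref{eq:sparse}.

For (ii), choose $\alpha_0\le1/(2q)$ such that $F(\alpha)\le\eps\alpha/2$ for $\alpha\le2q\alpha_0$, and choose $L\ge20/(\eps\alpha_0)$. If $\alpha\ge\alpha_0$, then $Q\le n/\alpha_0$, so Algorithm~\ref{alg:2} is efficient. By Propositions~\ref{pr:updense} and~\ref{pr:encdense}, its redundancy is at most $\rho_k(N)+5Q/L\le\rho_k(N)+\eps n/4$ for large $n$.

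If $\alpha<\alpha_0$, let $k'$ be the largest integer below $k$ with $\alpha':=(n-k'+1)/q^{k'}\ge\alpha_0$. For large $n$ we have $\alpha'\le2q\alpha_0$. A $k'$-repeat free word is $k$-repeat free, so we may run the algorithm with $k'$. By \eqref{eq:dense}, its redundancy is at most $q^{k'}F(\alpha')+o(n)+\eps n/4\le\eps n$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
We determined the first-order redundancy of $k$-repeat free sequences for all window lengths, and gave polynomial-time encoders that approach the capacity throughout. The constants in Algorithm~\ref{alg:2} are very large, so that algorithm is mainly of theoretical interest.

Two questions remain. The first is whether $f$ has a closed form. The second concerns the range where $\alpha\to0$ but $k\alpha\not\to0$. There Proposition~\ref{pr:mid} identifies the optimal redundancy by a counting argument, and we do not know an efficient encoder that attains it.

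\begin{thebibliography}{99}
\bibitem{Ukk} E.~Ukkonen, ``Approximate string-matching with $q$-grams and maximal matches,'' \emph{Theoret. Comput. Sci.}, vol.~92, pp.~191--211, 1992.
\bibitem{GM} R.~Gabrys and O.~Milenkovic, ``Unique reconstruction of coded strings from multiset substring spectra,'' \emph{IEEE Trans. Inf. Theory}, 2019. arXiv:1804.04548.
\bibitem{EGYM} O.~Elishco, R.~Gabrys, E.~Yaakobi, and M.~M\'edard, ``Repeat-free codes,'' \emph{IEEE Trans. Inf. Theory}, 2021. arXiv:1909.05694.
\bibitem{YP} Y.~Yehezkeally and N.~Polyanskii, ``On codes for the noisy substring channel,'' arXiv:2102.01412.
\bibitem{ZM} A.~M. Zubkov and V.~G. Mikhailov, ``Limit distributions of random variables associated with long duplications in a sequence of independent trials,'' \emph{Theory Probab. Appl.}, vol.~19, 1974.
\bibitem{AMRW} R.~Arratia, D.~Martin, G.~Reinert, and M.~S. Waterman, ``Poisson process approximation for sequence repeats, and sequencing by hybridization,'' \emph{J. Comput. Biol.}, vol.~3, pp.~425--463, 1996.
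\bibitem{Mau} U.~M. Maurer, ``Asymptotically-tight bounds on the number of cycles in generalized de Bruijn--Good graphs,'' \emph{Discrete Appl. Math.}, vol.~37/38, pp.~421--436, 1992.
\bibitem{Fre} H.~Fredricksen, ``A survey of full length nonlinear shift register cycle algorithms,'' \emph{SIAM Rev.}, vol.~24, pp.~195--221, 1982.
\bibitem{YBMY} Y.~Yehezkeally, D.~Bar-Lev, S.~Marcovich, and E.~Yaakobi, ``Generalized unique reconstruction from substrings,'' \emph{IEEE Trans. Inf. Theory}, 2023. arXiv:2210.04471.
\bibitem{BKLY} D.~Bar-Lev, A.~Kobovich, O.~Leitersdorf, and E.~Yaakobi, ``Universal framework for parametric constrained coding,'' arXiv:2304.01317.
\bibitem{HL} O.~J. Heilmann and E.~H. Lieb, ``Theory of monomer-dimer systems,'' \emph{Comm. Math. Phys.}, vol.~25, pp.~190--232, 1972.
\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol.~43, pp.~23--37, 1986.
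\bibitem{Cov} T.~M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, pp.~73--77, 1973.
\bibitem{AS} N.~Alon and J.~Spencer, \emph{The Probabilistic Method}, 2nd ed. Wiley, 2000.
\bibitem{For} G.~D. Forney, Jr., \emph{Concatenated Codes}. MIT Press, 1966.
\bibitem{Gur} L.~Gurvits, ``Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation,'' arXiv:1106.2844.
\end{thebibliography}
\end{document}
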